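\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tq}{t_{\rm q}}
\newcommand{\thq}{\hat t_{\rm q}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ee}{{\rm e}}

\begin{document}

\title{\bf Relaxation time and penetration length\\ in the Game of Life}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Game of Life on a periodic $L\times L$ lattice, started from
a random state of any density $0<p<1$. Simulations at $p=0.3$ have led Cornu
and Hilhorst to conclude that relaxation is cut off both in space and in
time, and that the decay time $\tq$ to the quiescent state is typically
$2\tau_\infty\log L$. We prove that these two cutoffs cannot coexist when the
spatial one is understood as a penetration length. If $\tq$ is typically
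$O(\log L)$, then the random state invades every quiescent medium, to a depth
at least of order $\sqrt t$ at time $t$. If instead its penetration length
into some such medium is finite, then $\tq\geq L^\gamma$ with probability
tending to one, for some $\gamma>0$, and local relaxation is no faster than a
power of time. We reduce the failure of the measured law at large sizes to a
test on one finite system. We do not decide which of the two cutoffs is
missing. Without any hypothesis we show that typically
$\tq\geq c\sqrt{\log L}$, and that the block factorization behind the
logarithmic law is asymptotically exact.
\end{abstract}

\noindent{\bf Keywords:} cellular automata; Game of Life; rare regions;
extreme values.

\section{Introduction}
\label{sec:intro}

Conway's Game of Life (GL) \cite{BCG} is a deterministic dynamics for
occupation numbers $n_t(r)\in\{0,1\}$ on the square lattice. A site is called
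alive if its occupation number is $1$ and dead otherwise. At each step all
sites simultaneously count the live sites among their eight neighbors:

-- a site that counts three is alive at the next step;

-- a site that counts two keeps its state;

-- every other site is dead at the next step.

On a finite lattice the system ends in a limit cycle, the quiescent state.
Bak {\it et al.} \cite{Bak} proposed that this state is critical. Bennett and
Bourzutschky \cite{BB} found, however, that activity fed in at a boundary
penetrates it only over $42\pm3$ lattice units. The time needed to reach the
quiescent state was measured by Bagnoli {\it et al.} \cite{Bagnoli} and, with
better statistics, by Cornu and Hilhorst \cite{CH}. For initial density $0.3$
and $L\leq512$ the latter authors found a relaxation time that saturates at
$\tau_\infty\approx1800$ and a correlation length that saturates at
$\xi_\infty\approx50$. They matched $\xi_\infty$ with the penetration length
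of Ref.~\cite{BB}. By treating blocks of the lattice as independent, they
argued that the decay time distribution peaks at
\begin{equation}
t^*=2\tau_\infty\log L+\tau_\infty\log(A\tau_\infty),
\qquad A\approx5.2\times10^{-8}.
\label{loglaw}
\end{equation}

Much less has been proved. Gotts \cite{Gotts} analyzed random states of
vanishing density $p$ on scales polynomial in $1/p$, and Eppstein
\cite{Eppstein} has stressed how little is known outside that regime. Other
exact results concern designed patterns \cite{BC,JG} or the set of
configurations that can occur at late times \cite{ST,GLZ}. They do not
describe what a random sample does.

Our subject is the behavior of typical samples at fixed density. The initial
state is a ``soup,'' in which sites are alive independently with probability
$p\in(0,1)$. On the $L\times L$ torus we call $\tq$ the first time at which
the configuration lies on its limit cycle. We use no simulations.

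\vspace{2mm}
The plan of the paper is the following.

In section \ref{sec:distribution} we replace the assumption of independent
blocks by a theorem with an error bound. It shows precisely when
(\ref{loglaw}) holds, and then gives the whole distribution.

In section \ref{sec:voids} we prove a lower bound on $\tq$ in terms of the
probability that a small square stays empty. It yields
$\tq\geq c\sqrt{\log L}$ for typical samples at every density.

In section \ref{sec:penetration} we obtain our main result: a logarithmic
decay time and a finite penetration length exclude one another. A finite
penetration length forces $\tq\geq L^\gamma$.

In section \ref{sec:criterion} we derive the same power law from fast
relaxation in the bulk and one condition on a finite system observed for a
finite time.

In section \ref{sec:discussion} we compare with earlier work and state what
remains open.

\section{Decay time distribution}
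\label{sec:distribution}

Distances are taken in the maximum norm, and $B_R=\{r:|r|\leq R\}$. We
identify a configuration with its set of live sites and write $F$ for one
time step. We put $u=\min(p,1-p)$. The letters $c$ and $C$ denote positive
constants that depend at most on $p$ and may change from line to line.
``Typically'' means with probability tending to one as $L\to\infty$.

Two properties of the rule will be used throughout.

{\it Light cone.} The value $n_t(r)$ depends only on the initial state of
$r+B_t$. Events that depend on disjoint regions are independent. An event
whose region fits on the torus has the same probability there as on the
infinite lattice.

{\it Superposition.} If $X$ and $Y$ are at distance at least $3$, then
$F(X\cup Y)$ is the disjoint union of $F(X)$ and $F(Y)$. Indeed, no
$3\times3$ block meets both sets.

\subsection{Calm sites}
\label{sec:calm}

We first need a local test for quiescence. We call a site $r$ {\it calm at
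time} $t\geq1$ if the sequence of states of $r+B_1$ at times
$t,t+1,\ldots,5t$ has a period $\pi(r)\leq t$. This event depends only on the
initial state of $r+B_{6t}$. The next lemma shows that calm persists, even if
different sites are tested at different times.

\begin{lemma}
\label{lem:calm}
Assign an integer $t(r)\geq1$ to each site, with $t(r')\leq2t(r)$ for
neighbors $r,r'$, and let $H\leq\infty$. Suppose that every site with
$t(r)\leq H$ is calm at time $t(r)$. Then each such site continues with
period $\pi(r)$ up to time $H$.
\end{lemma}

\begin{proof}
For such a site $r$, let $\tilde n^r_s(r')$, with $r'\in r+B_1$ and
$s\geq t(r)$, be the periodic continuation of the states seen during
$[t(r),5t(r)]$. This interval contains more than a full period, so
$\tilde n^r$ obeys the update rule at $r$ at all times.

Let $r,r'$ be two such sites that are neighbors, and put
$\theta=\min(t(r),t(r'))$. Both of their intervals contain
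$[2\theta,5\theta]$, which has more than $\pi(r)+\pi(r')$ elements. Two
periodic sequences that agree on as many consecutive terms as the sum of
their periods are identical \cite{FW}. Hence
$\tilde n^r_s(r')=\tilde n^{r'}_s(r')$ for all $s\geq2\theta$.

Suppose that $s\leq H$ is the earliest time at which
$n_s(r)\neq\tilde n_s^r(r)$ for some $r$ with $t(r)\leq s$. Then
$s-1\geq5t(r)$. Every $r'\in r+B_1$ therefore has $t(r')\leq s-1$, and
$n_{s-1}(r')=\tilde n^{r'}_{s-1}(r')=\tilde n^r_{s-1}(r')$. The update rule
gives $n_s(r)=\tilde n^r_s(r)$, a contradiction.
\end{proof}

Let $\Pi$ be the largest of the periods of the $3\times3$ blocks in the limit
cycle on the torus, and put $\thq=\max(\tq,\Pi)$. Taking $t(r)=t$ and
$H=\infty$ in the lemma and its proof, we find
\begin{equation}
\thq\leq t\quad\Longleftrightarrow\quad
\mbox{all sites are calm at time $t$}.
\label{allcalm}
\end{equation}
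Periods larger than two are reported to be statistically negligible in the
simulations \cite{CH}, so that there $\thq$ and $\tq$ coincide. All our lower
bounds will be proved for the smaller of the two, $\tq$.

\subsection{Factorization}
\label{sec:factor}

Ref.~\cite{CH} writes the probability of being quiescent as
$\exp[-L^2f_L(t)]$ and assumes that $f_L$ depends only weakly on $L$. This is
correct as soon as $t\ll L$.

\begin{theorem}
\label{thm:factor}
There is a function $f(t)$, independent of $L$, such that for all $t\geq1$
and $L\geq200t$
\begin{equation}
\left|\Prob(\thq\leq t)-\ee^{-L^2f(t)}\right|
\leq C\,(t/L)^2\log(L/t).
\label{factor}
\end{equation}
\end{theorem}

\begin{proof}
Put $d=6t$ and call a site {\it bad} if it is not calm at time $t$. Sets at
distance greater than $2d$ have independent patterns of bad sites. Let $\eta$
be the probability that $B_d$ contains a bad site.

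Give the sites independent labels, uniform in $[0,1]$. Call a bad site a
{\it leader} if it has the smallest label among the bad sites within distance
$6d$, and let $g$ be the probability that the origin is a leader. A translate
of $B_d$ contains at most one leader, so
\begin{equation}
(2d+1)^2g\leq\eta.
\label{gup}
\end{equation}
If $B_d$ contains a bad site and $B_{9d}\setminus B_{3d}$ contains none, then
$B_{3d}$ contains a leader. These two events are independent, and $B_{9d}$ is
covered by $81$ translates of $B_d$. Hence
\begin{equation}
(6d+1)^2g\geq\eta(1-81\eta).
\label{glow}
\end{equation}
We define $f(t)=\max\{g,\ \eta/[2(6d+1)^2]\}$. By (\ref{glow}), $f(t)=g$
whenever $\eta\leq1/162$.

Suppose that $0<\eta\leq1/162$. Let $I_r$ indicate that $r$ is a leader on the
torus. By (\ref{allcalm}), $\thq\leq t$ exactly when $\sum_rI_r=0$. The sum
has mean $\lambda=L^2g\geq c(L/d)^2\eta$, and $I_r$ is independent of the
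family of indicators at distance greater than $14d$ from $r$. In this
situation the Chen--Stein bound \cite[Theorem 1]{AGG} reads
\begin{equation}
\left|\Prob\Big(\sum_rI_r=0\Big)-\ee^{-\lambda}\right|
\leq\frac{b_1+b_2}{\lambda},
\end{equation}
where $b_1=\sum_{|r-r'|\leq14d}g^2$ and
$b_2=\sum_{0<|r-r'|\leq14d}\langle I_rI_{r'}\rangle$.

By (\ref{gup}), $b_1\leq C\lambda\eta$. To bound $b_2$, cut the torus into
rectangles with sides between $d$ and $2d$. Each holds at most one leader and
has a bounded number of other rectangles within distance $14d$. Two leaders
are more than $6d$ apart, so their rectangles are more than $2d$ apart. Two
such rectangles both contain a bad site with probability at most $\eta^2$.
Thus $b_2\leq C(L/d)^2\eta^2\leq C\lambda\eta$.

The left side of (\ref{factor}) is therefore at most $C\eta$. This bound is
trivially true also for $\eta=0$ and $\eta>1/162$. Next, the torus contains
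$c(L/t)^2$ translates of $B_d$ at mutual distances greater than $2d$, and
$f(t)\geq c\eta/t^2$. So both terms on the left of (\ref{factor}) are at most
$\exp[-c\eta(L/t)^2]$. We use the first bound if
$\eta\leq(2/c)(t/L)^2\log(L/t)$, and the second otherwise.
\end{proof}

\subsection{The logarithmic law}
\label{sec:gumbel}

If $f(t)\sim A\tau_\infty\ee^{-t/\tau_\infty}$ for large $t$, then
(\ref{factor}) gives, for bounded $t-t^*$,
\begin{equation}
\Prob(\thq\leq t)=\exp\left[-\ee^{-(t-t^*)/\tau_\infty}\right]+o(1).
\end{equation}
This is a Gumbel law of width $\tau_\infty$, whose peak is the value
(\ref{loglaw}). More generally, by applying (\ref{factor}) with
$\log L\simeq(1\pm\epsilon)t/2\tau_\infty$, we see that
$\thq/\log L\to2\tau_\infty$ in probability if and only if
$t^{-1}\log f(t)\to-1/\tau_\infty$.

The logarithmic law thus rests entirely on the exponential decay of $f$. The
remaining sections put that decay to the test.

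\section{Rare empty regions}
\label{sec:voids}

A pattern of area $S$ can run for a time exponential in $S$, and it occurs in
the soup with a probability exponential in $-S$. This suggests a power law
tail, as in a Griffiths phase \cite{Griffiths,Noest}. There are two
obstacles. The pattern must be left alone by its surroundings, and we must
exclude that its activity is merely part of a very long limit cycle. This
section removes the second obstacle and isolates the first.

\subsection{Timers}
\label{sec:timers}

We use the following known components \cite{JG,Wiki}.

-- A gun that emits one glider every $60$ steps.

-- Petrov's semi-Snark. This is a stationary device of bounded size with two
states. Fed with a regular stream of gliders of period at least $51$, it
alternately absorbs a glider and turns one through $90$ degrees.

-- The block (a $2\times2$ square). It can be placed in the path of a glider
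so that both vanish.

-- The eater, a still life that destroys a glider and then recovers.

Counters packed into a square in the way described below are a familiar
idea; see Buckingham and Callahan \cite{BC}, and the construction due to
Goucher in Ref.~\cite{ST}. We need a version in which two histories merge.

\begin{lemma}
\label{lem:timer}
There is an integer $b$ with the following property. For each $T\geq2$, put
$R=R(T)=\lfloor b\sqrt{\log T}\rfloor$. Then there are two configurations
$X,X'$ whose evolutions on the otherwise empty plane stay inside $B_{R-2}$
and satisfy
\begin{equation}
F^TX\neq F^TX',\qquad F^{bT}X=F^{bT}X'.
\label{merge}
\end{equation}
\end{lemma}

\begin{proof}
Let $m$ be the least integer with $2^m>T$, and let $k=\lceil\sqrt m\,\rceil$.
Rotate the axes by $45$ degrees, so that gliders move in the directions
${\sf E,N,W,S}$. Follow the word
\[
({\sf ENES})^k\,{\sf E}\,{\sf N}^3\,({\sf WNWS})^k\,{\sf W}\,{\sf N}^3
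\]
$k$ times, counting ${\sf N}^3$ as a single leg. In the resulting path
consecutive legs are perpendicular and other legs are at distance at least
one. The path has more than $m$ corners and fits in a square of side $6k$.
Magnify it by a large fixed factor.

Put the gun at the start of the path and a semi-Snark at each of the first
$m$ corners, working in order. The mirror image of the device supplies the
opposite turn. Sliding a device along its input lane brings its output lane
within a bounded distance of the next leg, so errors of position do not
accumulate. For a large enough magnification, the devices and lanes meet only
where intended. Put an eater on the leg after the last device. Start with no
gliders under way and with every semi-Snark ready to absorb. This is $X'$. To
obtain $X$, add a block in front of the eater, placed so as to vanish with
the first glider.

Each device doubles the period of the stream. The first glider to leave the
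last one is thus triggered by glider number $2^m$ of the gun. It leaves after
time $T$ and before time $60\cdot2^m+Cm$. Until then the two evolutions
differ by the block. In $X$ this glider vanishes together with the block,
while in $X'$ it is eaten. From then on the evolutions coincide. Since
$2^m\leq2T$ and the diameter is $O(\sqrt m)$, any large $b$ will do.
\end{proof}

\subsection{Lower bound on the decay time}
\label{sec:lower}

We define two probabilities for the soup on the infinite lattice:
\begin{align}
v(T)&=\Prob\big(B_{R(T)}\mbox{ is empty at all times }0\leq t\leq bT\big),\\
a(T)&=\Prob\big(\mbox{the sequence }n_T(0),n_{T+1}(0),\ldots
\mbox{ is not periodic}\big).
\end{align}
Thus $a(T)$ is the fraction of sites that have not yet relaxed at time $T$.

\begin{theorem}
\label{thm:lower}
There is an exponent $\alpha>2$, depending only on $p$, such that for all
$T\geq2$ and $L\geq5bT$
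\begin{equation}
\Prob(\tq\leq T)\leq\exp\left[-L^2\,T^{-\alpha}v(T)\right],
\qquad a(T)\geq T^{-\alpha}v(T).
\label{lower}
\end{equation}
\end{theorem}

\begin{proof}
The torus contains $N\geq L^2/(10bT)^2$ disjoint translates of $B_{R+bT}$. We
call them boxes, and we call the central translate of $B_R$ in each its core.
A box is {\it armed} if

(i) its core initially contains $X$ or $X'$, and

(ii) the core would stay empty up to time $bT$ if it were emptied at time $0$.

\noindent By the light cone property, (ii) depends only on the part of the
box outside the core. Its probability is at least $v(T)$. So boxes are armed
independently, and the probabilities $q,q'$ of being armed with $X$ and with
$X'$ satisfy
\begin{equation}
\min(q,q')\geq u^{(2R+1)^2}v(T)\geq T^{-C}v(T).
\label{qbound}
\end{equation}

Condition on the set of armed boxes, say $J$ in number, and on the initial
state outside their cores. There remain $2^J$ initial states, one for each
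choice of timers. Let $Y$ be the configuration in which these cores are
empty. By (ii) they stay empty in the evolution of $Y$ up to time $bT$. By
superposition, each of the $2^J$ states evolves until then as $Y$ together
with $J$ undisturbed timers.

By (\ref{merge}) these $2^J$ evolutions are all different at time $T$ and all
equal at time $bT$. But $F$ is one-to-one on the set of configurations that
lie on limit cycles. Hence {\it at most one} of the $2^J$ states has
$\tq\leq T$. The conditional probability of any one state is at most
$[\max(q,q')/(q+q')]^J$. Averaging over $J$ gives
\[
\Prob(\tq\leq T)\leq\big[1-q-q'+\max(q,q')\big]^N
=\big[1-\min(q,q')\big]^N.
\]
With (\ref{qbound}) this is the first inequality. Constant factors are
absorbed into $\alpha$, since $T\geq2$.

On the infinite lattice consider a single box, and a site at which $F^TX$ and
$F^TX'$ differ. Fix any state outside the core that satisfies (ii). The two
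timers then produce at this site two sequences that differ at time $T$ and
agree from time $bT$ on. They cannot both be periodic from time $T$. Hence
$a(T)\geq\min(q,q')$.
\end{proof}

We draw two consequences. First, the core stays empty if its whole box is
initially empty, so $v(T)\geq\ee^{-CT^2}$. Inserting this in (\ref{lower})
shows that at every density, and with no hypothesis,
\begin{equation}
\tq\geq c\sqrt{\log L}\qquad\mbox{typically}.
\label{sqrtlog}
\end{equation}
Secondly, if $v(T)\geq T^{-\beta}$ for all large $T$, then for every
$\gamma<2/(\alpha+\beta)$
\begin{equation}
\tq\geq L^\gamma\quad\mbox{typically},\qquad
a(t)\geq t^{-\alpha-\beta}\quad\mbox{for all large }t.
\label{power}
\end{equation}

\section{Penetration length}
\label{sec:penetration}

\subsection{Quiescent media}
\label{sec:media}

The quiescent states seen in simulations consist of small objects that do not
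interact \cite{Bagnoli,CH}. We make this description precise. An {\it object}
is a finite still life or oscillator, and its {\it territory} is the set of
sites that it ever occupies. A {\it medium of radius} $D$ is a configuration
$M\subset B_D$ made of objects whose territories have diameter at most $D/4$
and mutual distances at least $3$. It may be a piece of a quiescent state, or
any designed array of objects.

Start the infinite lattice with $M$ in $B_D$ and soup outside. Say that a site
is {\it altered} at a given time if its state differs from what it would be
without the soup. Let $\sigma(M,t)$ be the probability that no site of
$B_{D/2}$ is altered up to time $t$.

We say that the {\it penetration length is finite} if there are constants
$\xi$ and $\nu$, and a medium for each large $D$, such that every site at
depth $h$ inside $B_D$ is ever altered with probability at most
$D^\nu\ee^{-h/\xi}$. By the union bound, $\sigma(M,\infty)\to1$ for these
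media as $D\to\infty$.

\begin{lemma}
\label{lem:shield}
For every medium of radius $D\geq\max(24,8R(T))$,
\begin{equation}
v(T)\geq u^{(2D+1)^2}\,\sigma(M,bT).
\label{shield}
\end{equation}
\end{lemma}

\begin{proof}
Let $O_t$ be the evolution of those objects whose territories meet $B_{D/8}$.
It stays inside $B_{3D/8}$. Let $Z_t$ be the evolution of $M$ together with
the soup, and suppose that no site of $B_{D/2}$ is altered up to time $bT$.

For $t\leq bT$ the set $Z_t$ then contains $O_t$. The rest,
$Y_t=Z_t\setminus O_t$, avoids $B_{D/8}$ and is at distance at least $3$ from
$O_t$. Superposition gives $Y_{t+1}=F(Y_t)$ for $t<bT$. So the hollow medium
$M\setminus O_0$, surrounded by the same soup, keeps
$B_{R(T)}\subset B_{D/8}$ empty up to time $bT$. A pure soup displays this
hollow medium in $B_D$ with probability at least $u^{(2D+1)^2}$,
independently of the outside.
\end{proof}

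\subsection{Incompatibility of the two cutoffs}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $0<p<1$.

{\rm(a)} Suppose that for some $\kappa>0$ either
$\Prob(\tq\leq\kappa\log L)\geq1/2$ for all large $L$, or
$a(t)\leq\ee^{-2t/\kappa}$ for all large $t$. Then there is a constant $K$
such that, for all large $D$ and \emph{every} medium $M$ of radius $D$,
\begin{equation}
\sigma(M,KD^2)\leq\ee^{-D^2}.
\label{invade}
\end{equation}

{\rm(b)} Suppose that for some $K$ and all large $D$ there is a medium of
radius $D$ with $\sigma(M,\infty)\geq\ee^{-KD^2}$. This is the case if the
penetration length is finite. Then the power law bounds {\rm(\ref{power})}
hold.
\end{theorem}

\begin{proof}
(a) Under the first hypothesis take $L=\lfloor\ee^{T/\kappa}\rfloor$ in
(\ref{lower}). This gives $L^2T^{-\alpha}v(T)\leq\log2$. Under the second
hypothesis use the bound on $a(T)$ in (\ref{lower}). In both cases
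$v(T)\leq\ee^{-T/\kappa}$ for large $T$.

Choose an integer $K_0\geq\kappa[1+9\log(1/u)]$ and put $T=K_0D^2$. For large
$D$ we have $D\geq8R(T)$, and (\ref{shield}) gives
\[
\sigma(M,bK_0D^2)\leq u^{-9D^2}\ee^{-K_0D^2/\kappa}\leq\ee^{-D^2}.
\]

(b) Take $D=8R(T)$ in (\ref{shield}). Since $D^2\leq64b^2\log T$, we obtain
$v(T)\geq T^{-\beta}$ for some $\beta$ and all large $T$.
\end{proof}

Equation (\ref{invade}) says that, with overwhelming probability, the soup
reaches depth $D/2$ by time $KD^2$ in any medium whatever. The law
(\ref{loglaw}) therefore requires a penetration depth that grows at least
like $\sqrt t$, without ever saturating. The growth $t^{1/z'}$ with
$z'\approx1.5$, which Ref.~\cite{CH} observes for the correlation length at
intermediate times, would meet this requirement. It is the saturation of the
depth that is incompatible with (\ref{loglaw}).

\section{Finite-size criterion}
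\label{sec:criterion}

The hypothesis of Theorem \ref{thm:main}(b) involves arbitrarily large sizes
and times, so no simulation can verify it. We now show that, given fast
relaxation in the bulk, it suffices to examine the surface of a medium at a
single scale.

\subsection{The criterion}
\label{sec:statement}

Fix an integer $t_0\geq1$ and put $\ell=6t_0$. Divide the plane into tiles
$\ell z+\{0,\ldots,\ell-1\}^2$, with $z\in\mathbb{Z}^2$. Let $w$ be any
pattern on one tile; the natural choice is a piece of quiescent state. For
$k\geq2$ let $\Prob_k$ be the ensemble in which the tiles with $|z|<k$ are
empty, those with $|z|=k$ carry $w$, and all others carry soup. We consider
two conditions.

\vspace{2mm}
(I) {\it Surface.} Under $\Prob_2$, with probability at least $1-10^{-3}$, all
sites in the tiles with $|z|\leq3$ are calm at time $t_0$.

(II) {\it Bulk.} For each $L=18\cdot2^jt_0$ with $j\geq0$, the pure soup on
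the torus has $\Prob(\thq>L/18)\leq10^{-3}$.
\vspace{2mm}

Condition (I) concerns a square of side $9\ell$ followed for $5t_0$ steps.
Condition (II) is much weaker than a logarithmic law. It holds for all large
$t_0$ as soon as $\thq/L\to0$ in probability.

\begin{theorem}
\label{thm:criterion}
If {\rm(I)} and {\rm(II)} hold for some $t_0$ and $w$, then the power law
bounds {\rm(\ref{power})} hold, with exponents that depend only on $p$.
\end{theorem}

\subsection{From one scale to all scales}
\label{sec:scales}

We use the Lov\'asz local lemma in the following form
\cite[Lemma 5.1.1]{AS}. Suppose that each of $n$ events is independent of the
family of all but at most $\Delta$ of the others, and has probability at most
$x(1-x)^\Delta$, where $0<x<1$. Then the probability that none of them occurs
is at least $(1-x)^n$.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $T$ be large, $R=R(T)$ and $k=\lceil R/\ell\rceil+2$. We work under
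$\Prob_k$. Let $\delta(r)$ be the distance from $r$ to the union of the tiles
with $|z|\leq k$. Put $\ell_j=2^j\ell$ and $t_j=2^jt_0$.

{\it Scales.} Give a site level $0$ if $\delta(r)<8\ell$, and level $j\geq1$
if $4\ell_j\leq\delta(r)<8\ell_j$. Put $t(r)=t_j$ at level $j$. The levels of
neighbors differ by at most one, as Lemma \ref{lem:calm} requires.

A $j$-square is a set $U=\ell_jz+\{0,\ldots,\ell_j-1\}^2$. Let $U^+$ be the
$3\times3$ array of $j$-squares centered on $U$. For each $j$ with
$t_j\leq bT$, and each $j$-square $U$ containing a site of level $j$, let
$E_U$ be the event that some site of $U$ is not calm at time $t_j$. It
depends only on the initial state of $U^+$. The number of these events is
\begin{equation}
n\leq\sum_{j:\,t_j\leq bT}C(2^{-j}k+1)^2\leq C(k^2+\log T).
\label{nevents}
\end{equation}

{\it Probabilities.} On $U^+$ we have $\delta<10\ell_j$, and for $j\geq1$ also
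$\delta>2\ell_j$. So $U^+$ carries pure soup, unless $U$ is a tile with
$|z|\leq k+1$. If it carries pure soup, we identify it with the torus of side
$3\ell_j=18t_j$. Then (II) and (\ref{allcalm}) give
$\Prob_k(E_U)\leq10^{-3}$.

If $U$ is a tile with $|z|\leq k+1$, define
$z_i'={\rm sgn}(z_i)\max(|z_i|-k+2,0)$ for $i=1,2$. Then $|z'|\leq3$, and the
nine tiles around $z$ under $\Prob_k$ have the same law as the nine tiles
around $z'$ under $\Prob_2$. Now (I) gives $\Prob_k(E_U)\leq10^{-3}$.

{\it Dependence.} Let $U$ and $V$ be among our squares, of levels $j$ and
$i>j$. If $U^+$ meets $V^+$, then $2\ell_i<10\ell_j$, so $i\leq j+2$. For a
given $j$-square $U$, the numbers of squares $V$ of levels $j-2,\ldots,j+2$
for which $V^+$ meets $U^+$ are at most $14^2$, $8^2$, $5^2$, $4^2$ and
$4^2$. Their sum, which includes $U$ itself, is $317$. We may therefore take
$\Delta=316$ and $x=1/317$, for which
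\[
x(1-x)^\Delta\geq\frac{1}{317\,\ee}>10^{-3}.
\]
With probability at least $(316/317)^n$, none of the events $E_U$ occurs.

{\it Conclusion.} In that case Lemma \ref{lem:calm} applies with $H=bT$. A
site of $B_R$ lies in a tile with $|z|\leq k-2$, and hence is farther than
$\ell$ from all initially live sites. It is dead up to time $5t_0$, so by the
lemma it stays dead up to time $bT$. A pure soup displays the prescribed
tiles with probability at least $u^{(2k+1)^2\ell^2}$. Therefore
\[
v(T)\geq u^{(2k+1)^2\ell^2}(316/317)^n.
\]
For large $T$ we have $(2k+1)\ell\leq3R$ and $k\leq R$. Since
$R^2\leq b^2\log T$, equation (\ref{nevents}) gives $v(T)\geq T^{-\beta}$,
with $\beta$ depending only on $p$.
\end{proof}

\subsection{Application to the measured law}
\label{sec:application}

Extrapolated to all large sizes, the results of Ref.~\cite{CH} for $p=0.3$
give
\begin{equation}
\Prob(\thq>t)\leq A\tau_\infty L^2\ee^{-t/\tau_\infty},
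\label{measured}
\end{equation}
with the constants quoted in section \ref{sec:intro}. For $L=18t$ and
$t\geq5\times10^4$ the right side is below $10^{-4}$. So (\ref{measured})
implies (II) for every $t_0\geq5\times10^4$.

If (I) holds for just one such $t_0$ and one pattern $w$, then
(\ref{measured}) implies $\tq\geq L^\gamma$ and thereby contradicts itself.
For $t_0=5\times10^4$, condition (I) is a statement about a square of side
$2.7\times10^6$ followed for $2.5\times10^5$ steps. It asks that the surface
between soup and quiescent state settle within about $28\tau_\infty$. We have
not carried out this test.

\section{Discussion}
\label{sec:discussion}

We have shown that the GL cannot have both a logarithmic decay time and a
finite penetration length. This holds at every initial density and concerns
typical samples. It rules out, as an exact asymptotic description, the
picture of Ref.~\cite{CH} in which both scales saturate, once the spatial
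scale is read as a penetration length.

We have not determined which of the two scales diverges. The bound
(\ref{sqrtlog}), the factorization (\ref{factor}) and the incompatibility
itself are unconditional. The bound $\tq\geq L^\gamma$ is conditional, either
on the hypothesis of Theorem \ref{thm:main}(b) or on (I) and (II). The finite
length measured in Refs.~\cite{BB,CH} is evidence for the power law but does
not prove it. It was obtained over finite times, and with a randomly driven
boundary in place of a surrounding soup.

Some hypothesis of this kind is needed by any argument that uses only
locality and timers. To see this, add to the GL a third state that never
changes and converts all its neighbors, and give it a positive initial
density. The new automaton has the same timers. Yet typically every site is
within distance $O(\sqrt{\log L})$ of the third state, so its decay time is
$O(\sqrt{\log L})$, matching (\ref{sqrtlog}). Nothing known to us excludes
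that some very rare pattern of the GL plays a similar role.

Conversely, no hypothesis is needed if each site is made permanently dead,
independently, with any probability $0<\epsilon<1$. In the proof of Theorem
\ref{thm:lower}, call a box armed if its core has no such vacancy, contains
$X$ or $X'$, and is enclosed by a ring of vacancies. Each of the two variants
has probability at least $\epsilon^{8(R+1)}[(1-\epsilon)u]^{(2R+1)^2}$, and
the rest of the proof is unchanged. Hence $\tq\geq L^\gamma$ typically. The
ring costs only a factor $T^{-o(1)}$, so $\gamma$ stays bounded away from
zero as $\epsilon\to0$.

The balance between the rarity of a region and its lifetime is the one behind
Griffiths singularities \cite{Griffiths}, and behind slow relaxation in
stochastic automata with quenched disorder \cite{Noest}. In the pure GL the
rule has no disorder, and the rare regions and their walls must come from the
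initial state. Salo and T\"orm\"a \cite{ST} certify irreversibility with
self-enforcing patterns found by computer. We have used instead the merging
of two histories, which gives a probability bound directly.

Our results do not conflict with the data of Refs.~\cite{Bagnoli,CH}. The
exponent $\gamma$ that we obtain is very small, and the regions responsible
for it are far too rare to occur on a lattice that can be simulated. The
value $\tau_\infty\approx1800$ may well govern all accessible sizes. Finally,
our bounds concern the decay time and the fraction $a(t)$ of unrelaxed sites.
They do not cover the mean density difference or the pair correlation, in
which contributions of opposite sign might cancel.

\end{document}
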